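\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qell}{\mathbb{Q}_{\ell}}
\newcommand{\Zell}{\mathbb{Z}_{\ell}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\cd}{cd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
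\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{The derived \(\ell\)-adic Nomizu--van Est theorem by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theorem of Nomizu and van Est has an \(\ell\)-adic counterpart, due to Ta\"ibi.
It identifies the cohomology of a compact open subgroup of a unipotent group over \(\Qell\), with coefficients in a complex of algebraic representations, with Lie algebra cohomology, equivariantly and in Ekedahl's triangulated categories.
We give a short proof of this theorem and of its compatibility properties.
The main point is that the Chevalley--Eilenberg complex is right adjoint to inflation on bounded derived categories of finite-dimensional representations.
This both produces and characterizes the comparison morphism.
The only group cohomology left to compute is that of \(\Zell\) with trivial coefficients.
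\end{abstract}

\tableofcontents

\section{Introduction}

By work of Nomizu \cite{Nomizu} and van Est \cite{vanEst}, a lattice in a real unipotent group has the same cohomology as the Lie algebra of the group.
A rational form of this fact can be found in \cite[\S 24]{GHM}.
It enters Pink's description \cite[Theorem 5.3.1]{Pink} of the higher direct images of \(\ell\)-adic local systems along the boundary of a Shimura variety.
With a view to lifting that description from cohomology sheaves to complexes, Ta\"ibi \cite[Theorem 11.1]{Taibi} proved the following.
Let \(\Gbf = \Nbf \rtimes \Hbf\) be a linear algebraic group over \(\Qell\) with \(\Nbf\) unipotent, let \(K \subset \Gbf(\Qell)\) be a compact open subgroup, and put \(N_K = K \cap \Nbf(\Qell)\).
Let \(E/\Qell\) be a finite extension and \(\nfrak = \Lie \Nbf_E\).
Then for bounded complexes \(V\) of finite-dimensional algebraic representations of \(\Gbf_E\) there is a functorial isomorphism
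\begin{equation} \label{eq:intro}
  R\Gamma(N_K, F(V)) \simeq F(R\Gamma_{\Lie}(\nfrak, V))
\end{equation}
in Ekedahl's category \(D^+(K/N_K, E)\).
It is compatible with shrinking \(\Hbf\), with shrinking \(K\), and with semi-direct decompositions of \(\Nbf\).
Here \(F\) sends a complex of representations to the inverse system of reductions of a lattice.
Our purpose is to give a simpler proof of this result, which is restated in full as Theorem \ref{thm:main}.

On cohomology groups such comparisons go back to Lazard \cite{Lazard}.
The difficulty in \eqref{eq:intro} is to find a \(K/N_K\)-equivariant morphism between the two sides.
The usual intermediary, the complex of polynomial cochains, is infinite-dimensional, so \(F\) cannot be applied to it.
The proof in \cite{Taibi}, which is the only one we know of, cuts this complex down using weighted degrees in Mal'cev coordinates.
It compares the result with continuous cochains for torsion coefficients, by means of explicit Eilenberg--Zilber homotopies, and then reduces general \(K\) to the case of a semi-direct product.

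We use no group cochains.
Hochschild's comparison of algebraic group cohomology with Lie algebra cohomology \cite[\S 5]{Hochschild} can be phrased as follows: \(R\Gamma_{\Lie}(\nfrak,-)\) is right adjoint to inflation from \(\Hbf\) to \(\Gbf\).
The counit
\[ \infl R\Gamma_{\Lie}(\nfrak, V) \longrightarrow V \]
is a morphism in the derived category of \emph{finite-dimensional} representations, so \(F\) does apply to it.
Passing to derived \(N_K\)-invariants gives an equivariant morphism from the right-hand side of \eqref{eq:intro} to the left-hand side.
It is the only natural morphism that respects the inclusion of constants on both sides, and the three compatibilities follow from this uniqueness.
The compatibilities in turn reduce invertibility to the case \(\Gbf = \Ga\), \(K = \Zell\), \(V = E\).

The individual ingredients are familiar.
The construction of the morphism is an instance of the calculus of mates \cite{KellyStreet}, as for base change morphisms in sheaf theory.
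D\'evissage of the nilpotent group is already Nomizu's method.
Testing a morphism after inverting \(\ell\) and forgetting the group action is a device used in \cite[Lemma 8.2]{Taibi}.
From \cite{Taibi} we take the formulation of the theorem and much of the notation, but we rely on none of its results.
We do not recover its integral results on polynomial cochains (Theorem 7.8 and Corollary 7.9 loc.\ cit.), which our argument bypasses.

The paper is organized as follows.
Sections \ref{sec:towers} and \ref{sec:group} set up the categories and functors on the profinite side.
Section \ref{sec:Lie} proves the adjunction.
In Section \ref{sec:comparison} we define the comparison morphism and establish its compatibilities.
In Section \ref{sec:main} we show that it is invertible, and deduce the adelic variant.

\section{Towers of representations up to isogeny}
\label{sec:towers}

Fix a finite extension \(E\) of \(\Qell\), with ring of integers \(\Ocal\) and uniformizer \(\varpi\).
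If \(\mathcal{C}\) is an \(\Ocal\)-linear category, \(\mathcal{C}[\ell^{-1}]\) has the same objects and has morphisms \(E \otimes_{\Ocal} \Hom_{\mathcal{C}}(-,-)\).

Let \(K\) be a profinite group.
A \emph{tower} is an inverse system \((M_n)_{n \geq 1}\) in which \(M_n\) is a smooth \((\Ocal/\varpi^n)[K]\)-module.
Towers are the modules over a ringed topos, so they form an abelian category \(\Tcal(K)\) with enough injectives.
We will work in
\[ \Dcal(K) := D^b(\Tcal(K))[\ell^{-1}], \]
where \(D^b \subset D^+\) consists of the complexes with bounded cohomology.
Taking cohomology and forgetting the action of \(K\) gives functors \(H^i: \Dcal(K) \to \Tcal(1)[\ell^{-1}]\).

\begin{lemm} \label{lem:conservative}
  The category \(\Dcal(K)\) is the Verdier quotient of \(D^b(\Tcal(K))\) by the subcategory \(\Zcal\) of complexes whose cohomology is killed by a power of \(\ell\); in particular it is triangulated.
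  A morphism \(f\) of \(\Dcal(K)\) is invertible if and only if every \(H^i(f)\) is.
  Hence the forgetful functor \(\res_1 : \Dcal(K) \to \Dcal(1)\) is conservative.
\end{lemm}
\begin{proof}
  Let \(Z' \to Z \to Z''\) be a distinguished triangle in \(D^b(\Tcal(K))\).
  If \(\ell^a\) kills \(\id_{Z'}\) and \(\ell^b\) kills \(\id_{Z''}\), then \(\ell^{a+b}\) kills \(\Hom(Z,Z)\).
  By truncation, the identity of any object of \(\Zcal\) is therefore killed by a power of \(\ell\).
  So if \(g: X \to Y\) has its cone in \(\Zcal\), then \(\Hom(T,X)[\ell^{-1}] \to \Hom(T,Y)[\ell^{-1}]\) is bijective for all \(T\), and \(g\) is invertible in \(\Dcal(K)\).
  Conversely the cone of \(\ell \cdot \id_X\) lies in \(\Zcal\).
  Thus inverting all such \(g\) is the same as inverting \(\ell\), which is the first assertion.

  Now write \(f = \ell^{-k} g\) with \(g\) in \(D^b(\Tcal(K))\).
  If every \(H^i(f)\) is invertible, the kernels and cokernels of the \(H^i(g)\) are killed by a power of \(\ell\), so the cone of \(g\) is in \(\Zcal\).
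\end{proof}

Let \(V\) be a bounded complex of finite-dimensional continuous representations of \(K\) over \(E\).
Starting from the lowest degree, choose a subcomplex \(A \subset V\) of \(K\)-stable lattices, and put
\[ F(V) := (A/\varpi^n A)_{n \geq 1} \in \Dcal(K). \]
A chain map \(f: V \to V'\) satisfies \(\ell^k f(A) \subset A'\) for some \(k\), and we let \(F(f)\) be \(\ell^{-k}\) times the reduction of \(\ell^k f\).
Taking \(f = \id\) shows that \(F(V)\) is independent of \(A\) up to canonical isomorphism.
In particular \(F\) commutes with restriction and inflation, and we treat these identifications as equalities.
Clearing denominators in a homotopy shows that \(F(f)\) depends only on the homotopy class of \(f\).
Choosing \(A\) so that \(f(A) \subset A'\) shows that \(F\) preserves cones.
If \(V\) is acyclic then some \(\ell^k\) kills \(H^*(A)\), so \(\ell^{2k}\) kills \(H^*(A/\varpi^n A)\) for all \(n\), and \(F(V) = 0\) by Lemma \ref{lem:conservative}.
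Thus \(F\) is an exact functor on the bounded derived category of finite-dimensional continuous representations.

Ekedahl \cite{Ekedahl} defines \(D^+(K,\Ocal)\) from the derived category of towers in two steps: one passes to a full subcategory, that of \(\Ocal\)-complexes, and then divides by the negligible complexes.
One sets \(D^+(K,E) = D^+(K,\Ocal)[\ell^{-1}]\).
We only need the two facts which give \eqref{eq:intro} its meaning.
\begin{itemize}
\item The complexes \((A/\varpi^n A)_n\) above are \(\Ocal\)-complexes \cite[Lemma 3.2]{Ekedahl}.
  The functor \(F\) with values in \(D^+(K,E)\) is given by the same formulas as ours.
\item Restriction, inflation and derived invariants preserve \(\Ocal\)-complexes, and the functors of the same name on the categories \(D^+(-,E)\) are the induced ones \cite[\S 5]{Ekedahl}.
\end{itemize}
Let \(\Dcal_{\Ocal}(K)\) be the full subcategory of \(\Dcal(K)\) whose objects are \(\Ocal\)-complexes.
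Passing to the quotient gives a functor
\begin{equation} \label{eq:to_Ekedahl}
  \Dcal_{\Ocal}(K) \longrightarrow D^+(K,E)
\end{equation}
which is the identity on objects and commutes with all these operations.

\section{Cohomology of profinite groups}
\label{sec:group}

Let \(N\) be a closed normal subgroup of \(K\).
The functor \((-)^N : \Tcal(K) \to \Tcal(K/N)\) is right adjoint to the exact inflation functor \(\infl\), so it preserves injectives.
We write \(R\Gamma(N,-)\) for its right derived functor.

\begin{lemm} \label{lem:levelwise}
  The components \(I_n\) of an injective tower are acyclic for every closed subgroup of \(K\).
  For a tower \(M\) we have \(H^i R\Gamma(N,M) = (H^i(N,M_n))_n\), compatibly with connecting maps.
\end{lemm}
\begin{proof}
  A tower \(I\) embeds in the tower whose \(n\)-th component is the coinduced module of locally constant functions \(K \to I_n\).
  If \(I\) is injective the embedding splits.
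  Coinduced modules are acyclic for all closed subgroups \cite[(1.3.7)]{NSW}, whence the first claim.
  An injective resolution of \(M\) therefore gives an \(N\)-acyclic resolution of each \(M_n\), whence the second.
\end{proof}

If the \(\ell\)-cohomological dimension \(\cd_\ell N\) is finite, it follows that \(R\Gamma(N,-)\) preserves \(D^b\).
Being \(\Ocal\)-linear, it induces an exact functor \(\Dcal(K) \to \Dcal(K/N)\).
Recall that \(\cd_\ell\) does not increase on passing to a closed subgroup, that it is subadditive in extensions, and that \(\cd_\ell \Zell = 1\) \cite[I.3]{Serre}.
A compact open subgroup of the \(\Qell\)-points of a unipotent group is an iterated extension of copies of \(\Zell\), so its \(\cd_\ell\) is finite.

Let \(K' \subset K\) be a closed subgroup and \(N' = N \cap K'\).
Let \(N_1 \subset N\) be closed and normal in \(K\), and \(N_2 = N/N_1\).
Deriving the relations \(Y = (\infl Y)^N\), \(X^N \subset X^{N'}\) and \(X^N = (X^{N_1})^{N_2}\) gives the usual morphisms
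\begin{align*}
  u_N &: Y \longrightarrow R\Gamma(N, \infl Y), \\
  r &: \res_{K'/N'} R\Gamma(N, X) \longrightarrow R\Gamma(N', \res_{K'} X), \\
  c &: R\Gamma(N,X) \xrightarrow{\ \sim\ } R\Gamma(N_2, R\Gamma(N_1, X)).
\end{align*}
By Lemma \ref{lem:levelwise}, an injective resolution \(X \to I\) in \(\Tcal(K)\) also computes \(R\Gamma(N', \res_{K'} X)\).
So \(r\) is the inclusion \(I^N \subset I^{N'}\), and it is invertible when \(N' = N\).
We have
\begin{equation} \label{eq:units_group}
  r \circ \res_{K'/N'}(u_N) = u_{N'}, \qquad c \circ u_N = R\Gamma(N_2, u_{N_1}) \circ u_{N_2}.
\end{equation}
Indeed, an injective resolution \(\infl Y \to I\) factors through a chain map \(Y \to I^N\), which represents \(u_N\).
Both sides of the first identity are this map with target \(I^{N'}\), and both sides of the second are this map with target \((I^{N_1})^{N_2}\).

\section{Lie algebra cohomology as a right adjoint}
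\label{sec:Lie}

Let \(\Gbf = \Nbf \rtimes \Hbf\) be a linear algebraic group over \(\Qell\) with \(\Nbf\) unipotent, and let \(\nfrak = \Lie \Nbf_E\).
Recall that unipotent groups in characteristic zero are equivalent to nilpotent Lie algebras, the exponential being an isomorphism of schemes \cite[IV.2.4]{DG}.
We write \(\Rep(\Gbf)\) for the category of finite-dimensional algebraic representations of \(\Gbf_E\).
We write \(\Rep^\infty(\Gbf)\) for the category of all algebraic representations, that is, unions of finite-dimensional ones.

For a representation \(V\) of \(\Gbf_E\), the Chevalley--Eilenberg complex is the complex of representations of \(\Hbf_E\) with terms \(C^p(\nfrak,V) = \Hom_E(\bigwedge^p \nfrak, V)\) and differential
\begin{multline*}
  d_{\nfrak} f(X_1, \dots, X_{p+1}) = \sum_a (-1)^{a+1} X_a \cdot f(\dots, \widehat{X_a}, \dots) \\
  + \sum_{a<b} (-1)^{a+b} f([X_a,X_b], \dots, \widehat{X_a}, \dots, \widehat{X_b}, \dots).
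\end{multline*}
For a complex \(V\), let \(C(V) = R\Gamma_{\Lie}(\nfrak,V)\) be the total complex, with differential \(d_V + (-1)^m d_{\nfrak}\) on \(C^p(\nfrak,V^m)\).
The functor \(C\) commutes with shifts and cones.
It preserves quasi-isomorphisms, since the \(C^p(\nfrak,-)\) are exact and almost all zero.
If \(W\) is a complex of representations of \(\Hbf_E\), then \(\nfrak\) acts trivially on its inflation \(\infl W\) to \(\Gbf_E\).
The inclusion of the terms with \(p=0\) is therefore a chain map
\[ \eta_W : W \longrightarrow C(\infl W). \]

The next proposition is a reformulation of Hochschild's comparison theorem \cite[\S 5]{Hochschild}.
We include a proof.

\begin{prop} \label{pro:adjoint}
  The functor \(C: D^b(\Rep(\Gbf)) \to D^b(\Rep(\Hbf))\) is right adjoint to \(\infl\), with unit \(\eta\).
  That is, for all \(V\) and \(W\) the map
  \begin{equation} \label{eq:adjunction}
    \Hom(\infl W, V) \longrightarrow \Hom(W, C(V)), \qquad f \longmapsto C(f) \circ \eta_W
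  \end{equation}
  is bijective.
\end{prop}
\begin{proof}
  We first recall why \(D^b(\Rep(\Gbf)) \to D^b(\Rep^\infty(\Gbf))\) is fully faithful.
  By the calculus of fractions it suffices that every bounded complex \(X\) in \(\Rep^\infty(\Gbf)\) with finite-dimensional cohomology contain a finite-dimensional subcomplex \(Y\) such that \(Y \to X\) is a quasi-isomorphism.
  To build \(Y\), choose by descending induction a finite-dimensional subrepresentation \(Y^m \subset d^{-1}(Y^{m+1})\) which maps onto \(Y^{m+1} \cap dX^m\) and contains cocycles spanning \(H^m(X)\).
  The same holds for \(\Hbf\).
  We may therefore compute both sides of \eqref{eq:adjunction} in the categories \(D^+(\Rep^\infty(-))\), and replace \(V\) by a bounded below complex \(I\) of injectives.

  We claim that \(I^{\Nbf} \to C(I)\) is a quasi-isomorphism.
  It is enough to treat a single injective representation \(I\).
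  In degree zero we have \(I^{\Nbf} = I^{\nfrak}\) because \(\Nbf\) is connected.
  The coaction embeds \(I\) in a direct sum of copies of the right regular representation \(E[\Gbf]\), and this embedding splits.
  As a representation of \(\Nbf_E\), the space \(E[\Gbf] = E[\Hbf] \otimes_E E[\Nbf]\) is a direct sum of copies of \(E[\Nbf]\).
  Finally \(C^\bullet(\nfrak, E[\Nbf])\) is the algebraic de Rham complex of \(\Nbf_E\), written in terms of left invariant vector fields.
  It is exact in positive degrees because \(\Nbf_E\) is an affine space in characteristic zero.
  This proves the claim.

  The functor \((-)^{\Nbf}\) is right adjoint to the exact functor \(\infl\), so \(I^{\Nbf}\) is a complex of injectives.
  Hence the two sides of \eqref{eq:adjunction} are the groups of homotopy classes of chain maps \(\infl W \to I\) and \(W \to I^{\Nbf}\), and \eqref{eq:adjunction} is the tautological bijection between them.
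\end{proof}

Suppose now that \(\Nbf = \Nbf_1 \rtimes \Nbf_2\) with both factors stable under \(\Hbf\).
Write \((C_1,\eta^1)\) and \((C_2,\eta^2)\) for the constructions above applied to \(\Nbf_1 \rtimes (\Nbf_2 \rtimes \Hbf)\) and to \(\Nbf_2 \rtimes \Hbf\).
The decomposition \(\bigwedge \nfrak = \bigwedge \nfrak_1 \otimes \bigwedge \nfrak_2\) gives the standard \(\Hbf_E\)-equivariant isomorphism
\begin{gather*}
  \kappa_V : C(V) \xrightarrow{\ \sim\ } C_2(C_1(V)), \\
  \kappa_V(f)(Y_1, \dots, Y_i)(X_1, \dots, X_j) = f(X_1, \dots, X_j, Y_1, \dots, Y_i),
\end{gather*}
where \(X_a \in \nfrak_1\) and \(Y_b \in \nfrak_2\).
To see that it is a chain map, expand \(d_{\nfrak} f(X_1, \dots, X_j, Y_1, \dots, Y_i)\).
The terms involving the action of \(X_a\) or a bracket \([X_a,X_b]\) add up to \(d_{\nfrak_1}\).
Those involving the action of \(Y_b\) or a bracket \([X_a,Y_b]\) give the action of \(Y_b\) on \(C^j(\nfrak_1,V)\), and together with those involving \([Y_a,Y_b]\) they add up to \((-1)^j d_{\nfrak_2}\).
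As \(\kappa\) is the identity on the terms with \(i=j=0\), we have
\begin{equation} \label{eq:units_Lie}
  \kappa_{\infl W} \circ \eta_W = C_2(\eta^1_{\infl W}) \circ \eta^2_W.
\end{equation}

\section{The comparison morphism}
\label{sec:comparison}

We use one formal property of adjunctions, a special case of the correspondence between mates \cite[\S 2]{KellyStreet}.

\begin{lemm} \label{lem:mate}
  Let \(\Phi\) and \(\Psi\) be functors from \(D^b(\Rep(\Hbf))\) and \(D^b(\Rep(\Gbf))\) respectively to a common category.
  For every morphism of functors \(\alpha : \Phi \to \Psi \circ \infl\) there is a unique morphism of functors \(\beta : \Phi \circ C \to \Psi\) such that \(\beta_{\infl W} \circ \Phi(\eta_W) = \alpha_W\) for all \(W\).
\end{lemm}
\begin{proof}
  Let \(\epsilon_V : \infl C(V) \to V\) be the counit given by Proposition \ref{pro:adjoint}.
  Since \(C(\epsilon_V) \circ \eta_{C(V)} = \id\), any solution satisfies
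  \[ \beta_V = \beta_V \circ \Phi C(\epsilon_V) \circ \Phi(\eta_{C(V)}) = \Psi(\epsilon_V) \circ \beta_{\infl C(V)} \circ \Phi(\eta_{C(V)}) = \Psi(\epsilon_V) \circ \alpha_{C(V)}. \]
  Conversely, define \(\beta\) by the last expression.
  By naturality of \(\alpha\),
  \[ \beta_{\infl W} \circ \Phi(\eta_W) = \Psi(\epsilon_{\infl W} \circ \infl \eta_W) \circ \alpha_W = \alpha_W. \qedhere \]
\end{proof}

By a \emph{pair over \((\Nbf,\Hbf)\)} we mean a profinite group \(K\) and a closed normal subgroup \(N\) with \(\cd_\ell N < \infty\), given with a continuous homomorphism \(K \to \Gbf(\Qell)\) which maps \(N\) into \(\Nbf(\Qell)\).\footnote{In Theorem \ref{thm:main} the homomorphism is an inclusion. The extra generality serves only for Corollary \ref{cor:adelic}.}
There is then an induced homomorphism \(K/N \to \Hbf(\Qell)\).
So we have exact functors
\[ F: D^b(\Rep(\Gbf)) \longrightarrow \Dcal(K), \qquad F: D^b(\Rep(\Hbf)) \longrightarrow \Dcal(K/N), \]
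and \(F \circ \infl = \infl \circ F\).
We apply Lemma \ref{lem:mate} with \(\Phi = F\), \(\Psi = R\Gamma(N,F(-))\) and \(\alpha = u_N\).

\begin{defi} \label{def:beta}
  The comparison morphism of the pair \((K,N)\) is the unique morphism
  \[ \beta_V : F(C(V)) \longrightarrow R\Gamma(N, F(V)) \]
  in \(\Dcal(K/N)\) which is functorial in \(V \in D^b(\Rep(\Gbf))\) and satisfies
  \begin{equation} \label{eq:normalization}
    \beta_{\infl W} \circ F(\eta_W) = u_N \quad \text{for all } W \in D^b(\Rep(\Hbf)).
  \end{equation}
\end{defi}

Since \(\eta\) and \(u_N\) commute with shifts, \(V \mapsto \beta_{V[1]}[-1]\) also satisfies \eqref{eq:normalization}.
By uniqueness \(\beta\) commutes with shifts, so it is a morphism of exact functors.

\begin{prop} \label{pro:compatible}
  Let \((K,N)\) be a pair over \((\Nbf,\Hbf)\) and let \(V \in D^b(\Rep(\Gbf))\).
  \begin{enumerate}
  \item \label{it:res}
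    Let \(\Hbf' \subset \Hbf\) be an algebraic subgroup, let \(K' \subset K\) be a closed subgroup mapping into \((\Nbf \rtimes \Hbf')(\Qell)\), and put \(N' = N \cap K'\).
    Let \(\beta'\) be the comparison morphism of \((K',N')\) over \((\Nbf,\Hbf')\).
    Then
    \[ r \circ \res_{K'/N'}(\beta_V) = \beta'_{\res V}. \]
  \item \label{it:trans}
    Let \(\Nbf = \Nbf_1 \rtimes \Nbf_2\) with both factors stable under \(\Hbf\).
    Let \(N_1 \subset N\) be a closed normal subgroup of \(K\) mapping into \(\Nbf_1(\Qell)\), such that \(N_2 = N/N_1\) has finite \(\cd_\ell\).
    Let \(\beta^1\) be the comparison morphism of \((K,N_1)\) over \((\Nbf_1, \Nbf_2 \rtimes \Hbf)\), and \(\beta^2\) that of \((K/N_1,N_2)\) over \((\Nbf_2,\Hbf)\).
    Then
    \[ c \circ \beta_V = R\Gamma(N_2, \beta^1_V) \circ \beta^2_{C_1(V)} \circ F(\kappa_V). \]
  \end{enumerate}
\end{prop}
\begin{proof}
  In each identity both sides are functorial in \(V\) and have source \(\Phi(C(V))\), with \(\Phi = \res_{K'/N'} \circ F\) in the first case and \(\Phi = F\) in the second.
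  By the uniqueness in Lemma \ref{lem:mate}, we may take \(V = \infl W\) and precompose with \(\Phi(\eta_W)\).

  The first identity then becomes \(r \circ \res_{K'/N'}(u_N) = u_{N'}\), which is \eqref{eq:units_group}.

  In the second the left-hand side becomes \(c \circ u_N\).
  By \eqref{eq:units_Lie} the right-hand side becomes
  \begin{align*}
    R\Gamma(N_2,\beta^1) \circ \beta^2 \circ F C_2(\eta^1) \circ F(\eta^2)
    &= R\Gamma(N_2, \beta^1 \circ F(\eta^1)) \circ \beta^2 \circ F(\eta^2) \\
    &= R\Gamma(N_2, u_{N_1}) \circ u_{N_2},
  \end{align*}
  where we used the naturality of \(\beta^2\), and then \eqref{eq:normalization} for \(\beta^1\) and \(\beta^2\).
  We conclude by \eqref{eq:units_group} again.
\end{proof}

\section{The Nomizu--van Est isomorphism}
\label{sec:main}

\begin{lemm} \label{lem:Ga}
  If \(\Nbf = \Ga\), \(\Hbf = 1\) and \(K = N = \Zell \subset \Ga(\Qell)\), then \(\beta_V\) is invertible for all \(V\).
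\end{lemm}
\begin{proof}
  The objects \(V\) for which \(\beta_V\) is invertible form a triangulated subcategory.
  Every object of \(\Rep(\Ga)\) is an iterated extension of trivial representations, so we may assume \(V = E\).
  By Lemma \ref{lem:conservative} it suffices to show that each \(H^i(\beta_E)\) is invertible.
  We have \(C(E) = E \oplus \nfrak^*[-1]\) with zero differential, and \(\cd_\ell \Zell = 1\), so only \(i = 0\) and \(i = 1\) matter.
  Both \(F(\eta_E)\) and \(u_N\) induce isomorphisms on \(H^0\), hence so does \(\beta_E\), by \eqref{eq:normalization}.

  Let \(\delta : E \to E[1]\) be the class of the extension \(0 \to E \to E^2 \to E \to 0\), where \(x \in \Ga\) acts on \(E^2\) by \(\left(\begin{smallmatrix} 1 & x \\ 0 & 1 \end{smallmatrix}\right)\).
  Naturality of \(\beta\) with respect to \(\delta\) gives a commutative square
  \[ \begin{tikzcd}[column sep=4em]
    H^0 F(C(E)) \arrow[r, "\delta"] \arrow[d, "{H^0(\beta_E)}"'] & H^1 F(C(E)) \arrow[d, "{H^1(\beta_E)}"] \\
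    H^0 R\Gamma(\Zell, F(E)) \arrow[r, "\delta"] & H^1 R\Gamma(\Zell, F(E)).
  \end{tikzcd} \]
  The top arrow is the image under \(F\) of the connecting map \(E = H^0(\nfrak,E) \to H^1(\nfrak,E) = \nfrak^*\).
  For the bottom arrow, use the lattice \(\Ocal^2 \subset E^2\).
  By Lemma \ref{lem:levelwise} that arrow is the tower of connecting maps
  \[ \Ocal/\varpi^n = H^0(\Zell, \Ocal/\varpi^n) \longrightarrow H^1(\Zell,\Ocal/\varpi^n) = \Hom(\Zell, \Ocal/\varpi^n). \]
  Up to sign, all these connecting maps send \(a\) to \((x \mapsto xa)\), so they are bijective.
  Three sides of the square are invertible, and therefore so is \(H^1(\beta_E)\).
\end{proof}

\begin{theo}[{\cite[Theorem 11.1]{Taibi}}] \label{thm:main}
  Let \(\Gbf = \Nbf \rtimes \Hbf\) be a linear algebraic group over \(\Qell\) with \(\Nbf\) unipotent, and put \(\nfrak = \Lie \Nbf_E\).
  For a compact open subgroup \(K\) of \(\Gbf(\Qell)\), put \(N_K = K \cap \Nbf(\Qell)\) and \(H_K = K/N_K \subset \Hbf(\Qell)\).
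  There are isomorphisms
  \[ \nu_{\Nbf,\Hbf,K}(V) : R\Gamma(N_K, F(V)) \xrightarrow{\ \sim\ } F(R\Gamma_{\Lie}(\nfrak,V)) \]
  in \(D^+(H_K,E)\), functorial in \(V \in D^b(\Rep(\Gbf))\), with the following properties.
  \begin{enumerate}
  \item If \(\Hbf' \subset \Hbf\) is an algebraic subgroup and \(K' = K \cap (\Nbf \rtimes \Hbf')(\Qell)\), then
    \[ \nu_{\Nbf,\Hbf',K'}(\res V) \circ r = \res_{H_{K'}}(\nu_{\Nbf,\Hbf,K}(V)). \]
  \item If \(K' \subset K\) is an open subgroup, then
    \[ \nu_{\Nbf,\Hbf,K'}(V) \circ r = \res_{H_{K'}}(\nu_{\Nbf,\Hbf,K}(V)). \]
  \item Suppose that \(\Nbf = \Nbf_1 \rtimes \Nbf_2\) with both factors stable under \(\Hbf\).
    Put \(N_1 = K \cap \Nbf_1(\Qell)\) and \(N_2 = N_K/N_1\), and view \(K/N_1\) as a compact open subgroup of \((\Nbf_2 \rtimes \Hbf)(\Qell)\).
    Then the diagram
    \[ \begin{tikzcd}[column sep=6em]
      R\Gamma(N_K,F(V)) \arrow[r, "{\nu_{\Nbf,\Hbf,K}}"] \arrow[d, "c"'] & F(R\Gamma_{\Lie}(\nfrak,V)) \arrow[dd, "{F(\kappa_V)}"] \\
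      R\Gamma(N_2, R\Gamma(N_1,F(V))) \arrow[d, "{R\Gamma(N_2, \nu_{\Nbf_1, \Nbf_2 \rtimes \Hbf, K})}"'] & \\
      R\Gamma(N_2, F(R\Gamma_{\Lie}(\nfrak_1,V))) \arrow[r, "{\nu_{\Nbf_2,\Hbf,K/N_1}}"] & F(R\Gamma_{\Lie}(\nfrak_2, R\Gamma_{\Lie}(\nfrak_1,V)))
    \end{tikzcd} \]
    commutes.
  \end{enumerate}
  All of this already holds in the categories \(\Dcal(-)\).
\end{theo}
\begin{proof}
  We saw in Section \ref{sec:group} that \(\cd_\ell N_K\) is finite, so \((K,N_K)\) is a pair over \((\Nbf,\Hbf)\).
  We show that its comparison morphism \(\beta\) is invertible in \(\Dcal(H_K)\), by induction on \(\dim \Nbf\), for all \(\Hbf\) and \(K\) at once.

  Apply Proposition \ref{pro:compatible}\,(\ref{it:res}) with \(\Hbf' = 1\) and \(K' = N_K\).
  Here \(r\) is invertible, and \(\res_1\) is conservative by Lemma \ref{lem:conservative}.
  So for a given \(\Nbf\) it suffices to treat the case \(\Hbf = 1\).

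  If \(\dim \Nbf = 0\) then \(\beta\) is the identity.
  If \(\dim \Nbf = 1\), choose an isomorphism \(\Nbf \simeq \Ga\) taking \(K\) to \(\Zell\) and apply Lemma \ref{lem:Ga}.
  Suppose \(\dim \Nbf \geq 2\).
  As \(\Lie \Nbf\) is nilpotent, it has a hyperplane containing the derived subalgebra.
  This hyperplane is an ideal, and any complementary line is a subalgebra.
  Hence \(\Nbf = \Nbf_1 \rtimes \Nbf_2\) with both factors of smaller dimension.
  In Proposition \ref{pro:compatible}\,(\ref{it:trans}), with \(N_1 = K \cap \Nbf_1(\Qell)\), the morphisms \(\beta^1\) and \(\beta^2\) are invertible by induction.
  Since \(c\) and \(\kappa\) are invertible, so is \(\beta\).

  Set \(\nu_{\Nbf,\Hbf,K}(V) = \beta_V^{-1}\).
  The first two properties are cases of Proposition \ref{pro:compatible}\,(\ref{it:res}), and the third is a case of Proposition \ref{pro:compatible}\,(\ref{it:trans}).
  This proves the theorem in the categories \(\Dcal(-)\).
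  Every object in the statement is an \(\Ocal\)-complex, so the functors \eqref{eq:to_Ekedahl} carry these isomorphisms and identities to Ekedahl's categories.
\end{proof}

For Shimura varieties one needs the adelic form of the theorem.

\begin{coro}[{\cite[Corollary 11.3]{Taibi}}] \label{cor:adelic}
  Theorem \ref{thm:main} remains true for \(\Gbf = \Nbf \rtimes \Hbf\) defined over \(\Q\) and \(K\) a compact open subgroup of \(\Gbf(\A_f)\).
  Here \(\A_f\)-points replace \(\Qell\)-points throughout, and the groups act on representations through their components at \(\ell\).
\end{coro}
\begin{proof}
  For every prime \(p\), the compact subgroups of \(\Nbf(\Q_p)\) are pro-\(p\).
  So \(N_K\) is the product of its projections to the groups \(\Nbf(\Q_p)\).
  Write \(N_K = N_\ell \times N^{(\ell)}\), with \(N_\ell\) compact open in \(\Nbf(\Qell)\) and \(N^{(\ell)}\) of order prime to \(\ell\).
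  Then \(\cd_\ell N_K\) is finite, so \((K,N_K)\) is a pair over \((\Nbf_{\Qell},\Hbf_{\Qell})\).
  In view of Proposition \ref{pro:compatible}, we only have to show that its comparison morphism \(\beta\) is invertible.

  Apply Proposition \ref{pro:compatible}\,(\ref{it:res}) with \(\Hbf' = 1\) and \(K' = N_\ell\).
  The morphism \(\beta'\) is invertible by the proof of Theorem \ref{thm:main}.
  The morphism \(r\) is invertible on \(F(V)\), because \(H^i(N_K,M) \to H^i(N_\ell,M)\) is bijective for any smooth \(\ell\)-power torsion module \(M\) on which \(N^{(\ell)}\) acts trivially.
  So \(\res_1(\beta)\) is invertible, and Lemma \ref{lem:conservative} concludes.
\end{proof}

\end{document}
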